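\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\G}{\Gamma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\tM}{\widetilde{M}}

\begin{document}

\title{Finite graphs with a prescribed link}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph is locally $H$ if the neighbours of each of its vertices induce a copy of $H$. The finite Trahtenbrot--Zykov problem asks for which graphs $H$ a finite locally $H$ graph exists. In this paper, the problem is shown to be algorithmically undecidable, even when $H$ is planar, bipartite and of maximum valence $3$. For the version which allows infinite graphs, Bulitko's undecidability theorem is extended to maximum valence $4$. The case of maximum valence $2$, where the finite problem is decided by a single inequality, is also discussed.
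\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The \emph{link} of a vertex in a simple graph is the subgraph induced by its neighbours, and a graph is \emph{locally $H$} if all of its links are isomorphic to $H$. Every vertex-transitive graph has this property for some $H$. The question of which finite graphs $H$ occur was raised by Zykov~\cite{z64} at the Smolenice symposium in 1963 and is known as the Trahtenbrot--Zykov problem. It has two versions, according to whether or not the locally $H$ graph is required to be finite.

Answers are known for several classes of graphs $H$. For example, Brown and Connelly~\cite{bc73,bc75} settled the cases of cycles and of disjoint unions of paths, small trees were studied by Blass, Harary and Miller~\cite{bhm80}, and graphs on at most six vertices by Hall~\cite{h85}. Weetman~\cite{w94} constructed infinite locally $H$ graphs for regular graphs $H$ of girth at least $6$. In the opposite direction, Bulitko~\cite{b73} proved in 1973 that the version allowing infinite graphs is undecidable. Winkler~\cite{w83} obtained undecidability results for a variant in which a whole set of neighbourhoods of a given radius is prescribed, and related complexity questions were considered by Bugata~\cite{b92}. To the best of our knowledge, the decidability of the finite version for a single graph $H$ has remained open.

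The aim of this paper is to prove that the finite version is undecidable, and to determine the maximum valence of $H$ at which this first happens. We use the idea behind the classification of cubic vertex-transitive graphs of girth $6$ by Poto\v{c}nik and Vidali~\cite{pv22}. They sort the edges by the number of girth cycles passing through them, exclude unwanted girth cycles by double counting, and then follow the forced local configuration until a group emerges. We design $H$ so that these steps produce an action of a prescribed finitely presented group.

To be more specific, let $\epsilon(e)$ be the number of triangles containing an edge $e$. If $\G$ is locally $H$, then $\epsilon(uv)$ is the valence of $v$ in the link of $u$, and also the valence of $u$ in the link of $v$. In the language of~\cite{pv19,pv22}, if $H$ has an edge, then $\G$ is \emph{girth-regular} of girth $3$ and its \emph{signature} is the valence sequence of $H$. Our main result shows that signatures with entries $1$, $2$ and $3$ already suffice for undecidability.

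\begin{theorem} \label{thm:main}
Neither of the following problems can be decided by an algorithm.
\begin{enumerate}[(a)]
\item Given a finite planar bipartite graph $H$ of maximum valence $3$, does there exist a finite locally $H$ graph?
\item Given a finite planar bipartite graph $H$ of maximum valence $4$, does there exist a locally $H$ graph, finite or infinite?
\end{enumerate}
Problem (a) remains undecidable under the promise that some, possibly infinite, Cayley graph is locally $H$. It also remains undecidable if the finite graph is required to be vertex-transitive, or to be a Cayley graph.
\end{theorem}

The valence $3$ in (a) is best possible, see Proposition~\ref{prop:two}. Note that under the promise, Bulitko's version of the problem always has a positive answer, so the difficulty lies in finiteness alone. Its source is the undecidability of questions about finite quotients of groups, discovered by Slobodskoi~\cite{s81} and developed by Bridson and Wilton~\cite{bw15}, who also applied it to completions of partial permutations~\cite{bw17}. Triangle counts have previously been used to recognise the generators in a Cayley graph, see~\cite{st19,ls21}. In our setting there are only three possible counts, and the generators will be recognised by the shapes of certain trees inside $H$.

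Theorem~\ref{thm:main} has the following consequences.

\begin{corollary} \label{cor:main}
\begin{enumerate}[(a)]
\item The order of a smallest finite locally $H$ graph, when there is one, is not bounded by any computable function of the order of $H$.
\item No algorithm decides, for a finite connected graph $H$, whether a finite locally $H$ graph exists.
\end{enumerate}
\end{corollary}

Section~\ref{sec:def} contains the definitions, the construction of the graphs $H$ and the results that we quote. Theorem~\ref{thm:main} and Corollary~\ref{cor:main} are proved in Section~\ref{sec:proof}, and links of maximum valence at most $2$ are treated in Section~\ref{sec:small}.

\section{Definitions and notation}
\label{sec:def}

\subsection{Graphs}

Throughout, $H$ denotes a finite simple graph. Locally $H$ graphs are simple and nonempty. They need not be connected, but one may always pass to a component. A \emph{leaf} is a vertex of valence $1$.

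A triangle $uyy'$ of a simple graph $\G$ has three \emph{corners}. The corner at $u$ is the pair of edges $uy$, $uy'$, and we identify it with the edge $yy'$ of the link of $u$. The ends of this edge have valences $\epsilon(uy)$ and $\epsilon(uy')$ in the link. Every edge of every link is a corner of exactly one triangle.

Auxiliary graphs may have loops and parallel edges. Each edge, including a loop, gives two mutually inverse \emph{arcs} $a$ and $a^{-1}$, each leading from its \emph{tail} to its \emph{head}.

\subsection{Complexes and voltages}

A \emph{complex} $X$ is a finite graph, possibly with loops and parallel edges, together with a family of closed walks of length $3$, called its \emph{faces}. A face $(a,b,c)$ has three \emph{sides}, traversed by the arcs $a$, $b$, $c$, and three \emph{corners} $\{a^{-1},b\}$, $\{b^{-1},c\}$, $\{c^{-1},a\}$. The two arcs of a corner have a common tail. The \emph{link} of a vertex $v$ of $X$ has the arcs with tail $v$ as its vertices and the corners at $v$ as its edges. The fundamental group $\pi_1(X)$ is that of the space obtained by gluing a disk along each face.

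A \emph{voltage assignment} in a group $Q$ is a function $g$ from the arcs of $X$ to $Q$ with $g(a^{-1})=g(a)^{-1}$. The voltage of a walk is the product of the voltages of its arcs. We call $g$ \emph{flat} if every face has trivial voltage. For connected $X$, a flat assignment defines a homomorphism $\pi_1(X)\to Q$, and every homomorphism arises in this way.

The next lemma collects the links of several vertices at a single vertex. It is in the spirit of the constructions in~\cite{bhm80,bc73}.

\begin{lemma} \label{lem:merge}
Let $X$ be a complex without loops, and let $g$ be a voltage assignment in a group $Q$ such that
\begin{enumerate}[(i)]
\item every cycle of length $2$ has nontrivial voltage, and
\item a cycle of length $3$ has trivial voltage if and only if it bounds a face.
\end{enumerate}
Suppose that the vertices of $X$ are partitioned into classes so that, for each class, the disjoint union of the links of its members is isomorphic to $H$. Then there is a locally $H$ graph, which is finite if $Q$ is finite, and is a Cayley graph if there is only one class.
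\end{lemma}

\begin{proof}
Consider the free group with a generator $t_v$ for each vertex $v$ of $X$. Since free groups are residually finite, it has a finite quotient $P$ in which no nonempty reduced word of length at most $6$ is trivial. For an arc $a$ from $u$ to $v$, put
\[
s_a=(g(a),\,t_u^{-1}t_v)\in Q\times P .
\]
Then $s_a\ne 1$ and $s_{a^{-1}}=s_a^{-1}$. If $s_a=s_b$, then $a$ and $b$ have the same tail, head and voltage, so $a=b$ by (i).

Let $I$ be the set of classes, and write $[u]$ for the class of $u$. Define a simple graph $\G$ on $I\times(Q\times P)$ by joining $([u],z)$ to $([v],zs_a)$ for every $z\in Q\times P$ and every arc $a$ from $u$ to $v$. The neighbours of $(i,z)$ correspond bijectively to the arcs with tail in the class $i$.

If the neighbours corresponding to $a$ and $b$ are adjacent, then $s_as_c=s_b$ for some arc $c$. Let $a$, $c$ and $b$ lead from $u$ to $v$, from $p$ to $q$, and from $u'$ to $v'$, respectively. By the choice of $P$, the equality
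\[
t_u^{-1}t_v\,t_p^{-1}t_q=t_{u'}^{-1}t_{v'}
\]
holds in the free group. Hence $v=p$, $u=u'$ and $q=v'$. Thus $(a,c,b^{-1})$ is a cycle with trivial voltage, and $\{a,b\}$ is a corner of a face by (ii). Conversely, every corner $\{a,b\}$ gives such an arc $c$, and so a pair of adjacent neighbours. Therefore $\G$ is locally $H$. The remaining claims are immediate from the definition of $\G$.
\end{proof}

\subsection{Two special families of graphs}
\label{ssec:special}

In this section, we fix a finite presentation of a group $G$ and one of its generators $w$, and we construct two graphs $H_3$ and $H_4$. Every step can be carried out by an algorithm. We begin with a standard way of realising $G$ by a complex with simple singularities.

\begin{lemma} \label{lem:K}
One can construct a connected complex $K$ with $\pi_1(K)\cong G$ such that
\begin{enumerate}[(i)]
\item every face has three distinct edges, and every edge lies on one, two or three faces,
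\item all links are planar, and
\item there is exactly one loop, and it represents a conjugate of $w^{\pm1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a disk with one hole for each generator. Draw the relators as closed polygonal curves in its interior, in general position, and attach a disk along each curve. The resulting polyhedron has fundamental group $G$. Triangulate it as a simplicial complex. Each link is then a path, a cycle, a theta graph (at an ordinary point of a curve), or a subdivision of $K_4$ (at a crossing).

Let $z_0,z_1,\dots,z_m=z_0$ be the boundary cycle of the hole belonging to $w$. Add a vertex $o$, edges $f_i$ from $o$ to $z_i$ for $0\le i\le m$, and a loop at $o$. Here $f_0$ and $f_m$ are distinct parallel edges. Add a face with edges $f_{i-1}$, $z_{i-1}z_i$, $f_i$ for $1\le i\le m$, and a face consisting of $f_0$, $f_m$ and the loop. This attaches an annulus whose free boundary is the loop, so the fundamental group is unchanged. The links of the vertices $z_i$ become cycles, and the link of $o$ is a path.
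\end{proof}

Next, we assign a tree to each edge of $K$. For $n\ge4$, start with a path $p_0p_1\dots p_{2n}$. For each odd $i$, join $p_i$ to a new leaf $q_i$. For each even $i$ with $0<i<2n$, join $p_i$ to a new vertex carrying two new leaves. All valences in this tree are $1$ or $3$. Colour a vertex \emph{black} if its distance from $p_0$ is even, and \emph{white} otherwise. Then all leaves are black.

For each edge $e$ of $K$, let $T_e$ be such a tree, with different values of $n$ for different edges. If $e$ lies on $d$ faces, we \emph{mark} the first $d$ of the leaves $p_0,q_3,q_5$, and label them bijectively by the $d$ sides lying on $e$. Distinct marked leaves are at distance at least $4$.

\begin{lemma} \label{lem:rigid}
If an isomorphism $T_e\to T_f$ maps the marked leaves onto the marked leaves, then $e=f$ and every marked leaf is fixed.
\end{lemma}

\begin{proof}
Comparing orders gives $e=f$. The leaf $p_0$ is the only marked leaf which shares its neighbour with another leaf, so it is fixed. The leaves $q_3$ and $q_5$ are at distances $4$ and $6$ from $p_0$, so they are fixed whenever they are marked.
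\end{proof}

We glue these trees in two ways. The graph $M$ is obtained from the disjoint union of the trees $T_e$ by identifying, for each face, the three leaves labelled by its sides.

To define the graph $L$, take a copy $T_a$ of $T_e$ for each of the two arcs $a$ of each edge $e$. Whenever consecutive sides $s,s'$ of a face are traversed by the arcs $a,b$, identify the leaf labelled $s$ in $T_{a^{-1}}$ with the leaf labelled $s'$ in $T_b$. Every marked leaf is used exactly once, and the vertices of valence $2$ in $L$ correspond to the corners of $K$. The graph $L$ is the disjoint union of graphs $L_v$, where $v$ is a vertex of $K$ and $L_v$ is made of the trees $T_a$ for which $a$ has tail $v$.

Both $L$ and $M$ are simple, and both are properly coloured black and white. The natural maps $T_a\to T_e$ give a homomorphism $\varphi\colon L\to M$ which is two-to-one on edges. An unmarked vertex of $M$ has two preimages. A marked vertex has three, namely the corners of the corresponding face.

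For $k\in\{3,4\}$, we now define a complex $X_k$. Start with the graph $M$ and the vertices of $K$, and proceed as follows.
\begin{itemize}
\item For each vertex $x$ of $L_v$, add an edge from $v$ to $\varphi(x)$, called the \emph{spoke} of $x$.
\item For each edge $xx'$ of $L$, add a face bounded by the spokes of $x$ and $x'$ and the edge $\varphi(x)\varphi(x')$.
\item Attach further faces to the spokes, each with two new edges and a new third vertex, called a \emph{tip}, until the spoke of each black vertex lies on exactly $k$ faces.
\end{itemize}
The spoke of a white vertex lies on exactly three faces and receives no tips.

Let $H_k$ be the disjoint union of the links of all vertices of $X_k$. These links are of three kinds.
\begin{enumerate}[(A)]
\item The link of a vertex $v$ of $K$ is $L_v$ with some leaves attached.
\item The link of a vertex $y$ of $M$ is called a \emph{connector}. If $y$ is unmarked and has valence $d\in\{1,3\}$ in $M$, it is the graph $K_{2,d}$ formed by two spokes and $d$ edges of $M$. If $y$ is marked, it is a hexagon in which three spokes alternate with three edges of $M$. In both cases, there may be leaves attached to the spokes.
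\item The link of a tip is $K_2$.
\end{enumerate}
We regard $L$ as a subgraph of $H_k$ by (A). The vertices of $H_k$ which come from spokes have valence $3$ or $k$. Those which come from edges of $M$ have valence $2$, and all others have valence $1$.

\begin{lemma} \label{lem:H}
The graph $H_k$ is planar and bipartite and has maximum valence $k$. Moreover:
\begin{enumerate}[(i)]
\item the edges of $H_k$ with both ends of valence at least $3$ are precisely the edges of $L$;
\item every vertex of valence $2$ lies in a connector, and both of its neighbours have valence at least $3$;
\item exactly $2|E(L)|$ edges of $H_k$ have an end of valence $2$;
\item in $H_4$, the neighbours of a vertex of valence $3$ have valence $2$ or $4$, and no two vertices of valence $4$ are adjacent.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $T_e$ has at most three marked leaves. Hence $L_v$ arises from the link of $v$ in $K$ by subdividing edges and attaching trees, and so it is planar. It is bipartite by the colouring. The links in (B) and (C) are clearly planar and bipartite.

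Claims (i) and (ii) can be read from the list above. For (iii), the edges in question are the corners involving an edge of $M$, and there are two of them in each face given by an edge of $L$. For (iv), recall that each edge of $L$ joins a black vertex to a white one, and that no leaves are attached to the spokes of white vertices.
\end{proof}

\subsection{Auxiliary results}

We will use the following known results.

\begin{theorem} \label{thm:bw}
{\rm (\cite{bw15})}
No algorithm decides, given a compact connected non-positively curved square complex, whether its fundamental group has a nontrivial finite quotient.
\qed
\end{theorem}

The word problem in these groups is solvable uniformly in the complex, since a null-homotopic closed walk of length $n$ can be filled with at most $n^2$ squares (see~\cite{bh99} for background). This fact is needed only for the promise in Theorem~\ref{thm:main}.

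\begin{theorem} \label{thm:nb}
{\rm (Novikov and Boone, see~\cite[Chapter~12]{r95})}
There is a finitely presented group for which no algorithm decides whether a given word represents the identity.
\qed
\end{theorem}

\begin{theorem} \label{thm:bc}
{\rm (\cite{bc73,bc75})}
If $H$ is a cycle, or a path whose number of edges is different from $2$, then a finite locally $H$ graph exists.
\qed
\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

We keep the notation of Section~\ref{ssec:special}. We will show that a homomorphic image of $G$ in which $w$ is nontrivial gives a locally $H_k$ graph, and then recover such an image from the graph.

\begin{lemma} \label{lem:exist}
Let $k\in\{3,4\}$, and suppose that some homomorphism $G\to Q$ maps $w$ to a nontrivial element. Then there is a locally $H_k$ Cayley graph, which is finite if $Q$ is finite.
\end{lemma}

\begin{proof}
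The homomorphism gives a flat voltage assignment $g$ on $K$ in which the loop has nontrivial voltage. Choose a function $h\colon V(L)\to Q$ such that
\begin{equation} \label{eq:h}
h(x)=g(a)\,h(\bar x)
\end{equation}
whenever $x$ and $\bar x$ are corresponding vertices of $T_a$ and $T_{a^{-1}}$. This can be done separately on each fibre of $\varphi$. On a fibre of size $2$ there is one condition, and on a fibre of size $3$ the three conditions are compatible because $g$ is flat.

We define voltages on $X_k$. The spoke of $x$, directed towards $\varphi(x)$, receives $h(x)$. For an edge $xx'$ of $L$, the arc from $\varphi(x)$ to $\varphi(x')$ receives $h(x)^{-1}h(x')$. By \eqref{eq:h}, both preimages of an edge of $M$ give the same value. The two edges at each tip receive any voltages which make the voltage of their face trivial. This assignment is flat.

A cycle of length $2$ in $X_k$ consists of the spokes of two vertices $x,\bar x$ of the same graph $L_v$ with $\varphi(x)=\varphi(\bar x)$. These are corresponding vertices of $T_a$ and $T_{a^{-1}}$ for some arc $a$. Both $a$ and $a^{-1}$ have tail $v$, so $a$ lies on the loop. The voltage of the cycle is therefore $h(x)h(\bar x)^{-1}=g(a)\ne1$.

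We claim that each cycle of length $3$ shares at least two edges with a face. This is clear if it contains a tip. Otherwise, since $M$ is bipartite and no two vertices of $K$ are adjacent in $X_k$, the cycle consists of an edge $yy'$ of $M$ and two spokes. We may assume that $y$ is unmarked. Let the spoke at $y$ be that of $x$. As $\varphi$ maps the edges at $x$ bijectively to the edges at $y$, some edge $xx'$ of $L$ is mapped to $yy'$. Its face proves the claim.

Consequently, a cycle of length $3$ which does not bound a face arises from a face by replacing one edge with a parallel edge, and so it has nontrivial voltage. Lemma~\ref{lem:merge}, with a single class, now applies to $X_k$.
\end{proof}

For the next three lemmas, let $\G$ be \emph{either a finite locally $H_3$ graph or an arbitrary locally $H_4$ graph}, and let $k=3$ or $k=4$ accordingly. No symmetry of $\G$ is assumed. For each vertex $u$ of $\G$, fix an isomorphism between its link and $H_k$. The link of $u$ then contains a copy of $L$, and in it a copy $T_a(u)$ of each tree $T_a$.

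Let $\tL$ be the disjoint union of these copies of $L$. We write its vertices as pairs $(u,y)$, where $y$ lies in the copy of $L$ in the link of $u$. Its edges are corners of triangles of $\G$.

Call a triangle of $\G$ \emph{principal} if it has an edge $e$ with $\epsilon(e)=2$. By Lemma~\ref{lem:H}(ii), its other two edges lie on at least three triangles each. We call $e$ its \emph{base} and the opposite vertex its \emph{apex}.

\begin{lemma} \label{lem:principal}
The edges of $\tL$ are precisely the corners at the apexes of the principal triangles.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:H}(i), the corner at the apex of a principal triangle is an edge of $\tL$. Distinct triangles give distinct corners, so it remains to show that all edges of $\tL$ are obtained.

Suppose that $k=3$ and that $\G$ has $N$ vertices. By Lemma~\ref{lem:H}(iii), exactly $2N|E(L)|$ corners involve an edge $e$ with $\epsilon(e)=2$. Each principal triangle has two such corners, and the other triangles have none. Hence there are $N|E(L)|$ principal triangles. This is the number of edges of $\tL$, as required.

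Now suppose that $k=4$, and let the corner at $u$ of a triangle $uyy'$ be an edge of $\tL$. We may assume that $\epsilon(uy)=3$ and $\epsilon(uy')=4$. Lemma~\ref{lem:H}(iv), applied to the link of $y$, gives $\epsilon(yy')\in\{2,4\}$. Applied to the link of $y'$, it gives $\epsilon(yy')\ne4$. Thus the triangle is principal with apex $u$.
\end{proof}

We can now reconstruct the counterpart of $M$. Let $\tM$ be the graph whose vertices are the pairs $(y,C)$, where $C$ is a connector in the link of a vertex $y$ of $\G$. Its edges are the edges $yy'$ of $\G$ with $\epsilon(yy')=2$. Such an edge joins $(y,C)$ to $(y',C')$, where $y'\in C$ and $y\in C'$. The edges at $(y,C)$ thus correspond to the vertices of valence $2$ in $C$. We say that $(y,C)$ is \emph{hexagonal} if $C$ is a hexagon with leaves attached.

\begin{lemma} \label{lem:fold}
There is a homomorphism $\psi\colon\tL\to\tM$, two-to-one on edges, which maps each vertex $(u,y)$ to a vertex of the form $(y,C)$ and has the following properties.
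\begin{enumerate}[(i)]
\item A vertex of $\tM$ which is not hexagonal has valence $1$ or $3$ and has two preimages. The edges at each preimage are mapped bijectively to the edges at that vertex.
\item A hexagonal vertex has valence $3$ and has three preimages, all of valence $2$. Each pair of edges at the hexagonal vertex is the image of the pair of edges at exactly one preimage.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(u,y)$ be a vertex of $\tL$. It has a neighbour $(u,y')$, and $\epsilon(yy')=2$ by Lemma~\ref{lem:principal}. In the link of $y$, the vertex $u$ is therefore adjacent to a vertex of valence $2$. So $u$ is a vertex of valence at least $3$ in a connector $C$, and we put $\psi(u,y)=(y,C)$. Each edge of $\tL$ is mapped to the base of its principal triangle. This defines a homomorphism. It is two-to-one on edges, since every edge of $\tM$ is the base of exactly two triangles.

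Conversely, let $u$ be a vertex of valence at least $3$ in a connector $C$ in the link of $y$. It has at least one neighbour $y'$ of valence $2$ in $C$. Each such neighbour gives a principal triangle $uyy'$ with apex $u$, and hence an edge of $\tL$ from $(u,y)$ to $(u,y')$.

It follows that the preimages of $(y,C)$ correspond to the vertices $u$ of valence at least $3$ in $C$, and that the edges at $(u,y)$ correspond to the neighbours of $u$ of valence $2$ in $C$. Both claims now follow from the description (B) of the connectors.
\end{proof}

\begin{lemma} \label{lem:action}
There is a homomorphism from $G$ to the symmetric group on $V(\G)$ which maps $w$ to a nontrivial permutation.
\end{lemma}

\begin{proof}
Split every vertex of valence $2$ in $\tL$ into two marked leaves, and every hexagonal vertex of $\tM$ into three marked leaves. The first graph becomes the disjoint union of the marked trees $T_a(u)$. By Lemma~\ref{lem:fold}, the map $\psi$ becomes a two-fold covering, under which a vertex is marked if and only if its image is marked.

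A cycle in the base would lift to one or two cycles in the cover. Hence every component of the split graph $\tM$ is a tree, and its preimage consists of two of the trees $T_a(u)$, each mapped isomorphically onto it. Call these two trees \emph{partners}. By Lemma~\ref{lem:rigid}, partners are copies of the same tree $T_e$, and their corresponding marked leaves have the same label. So each edge at a hexagonal vertex of $\tM$ inherits a well-defined label, which is a side of a face of $K$.

Consider a hexagonal vertex. By Lemma~\ref{lem:fold}(ii), any two of its three labels occur together at a vertex of valence $2$ in $\tL$, so they are distinct sides of the same face. The three labels are therefore the three sides of a single face $(a,b,c)$. The three preimages of the hexagonal vertex are then copies of the corners $\{c^{-1},a\}$, $\{a^{-1},b\}$ and $\{b^{-1},c\}$ of this face. Let them lie in the links of $u_1$, $u_2$ and $u_3$, respectively. We obtain the following pairs of partners:
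\begin{equation} \label{eq:partners}
\{T_a(u_1),T_{a^{-1}}(u_2)\},\qquad
\{T_b(u_2),T_{b^{-1}}(u_3)\},\qquad
\{T_c(u_3),T_{c^{-1}}(u_1)\}.
\end{equation}

Every tree has a marked leaf, so every pair of partners occurs in \eqref{eq:partners} for some hexagonal vertex. Hence, for each arc $a$ of $K$ and each vertex $u$ of $\G$, the partner of $T_a(u)$ is $T_{a^{-1}}(u')$ for a unique vertex $u'$. Put $u^{g(a)}=u'$. The maps $g(a)$ and $g(a^{-1})$ are mutually inverse, so $g$ is a voltage assignment on $K$ in the symmetric group on $V(\G)$.

Let $(a,b,c)$ be a face of $K$ and let $u_1$ be any vertex of $\G$. The copy of the corner $\{c^{-1},a\}$ in the link of $u_1$ is mapped by $\psi$ to a hexagonal vertex, and \eqref{eq:partners} shows that $g(a)g(b)g(c)$ fixes $u_1$. Thus $g$ is flat, and it defines a homomorphism on $\pi_1(K)\cong G$.

Finally, let $T_a(u)$ and $T_{a^{-1}}(u')$ be partners. An unmarked vertex $(y,C)$ of their common image has two distinct preimages $(u,y)$ and $(u',y)$, so $u\ne u'$. Hence no permutation $g(a)$ has a fixed point. In particular, the loop of $K$ has nontrivial voltage, and so the image of $w$ is nontrivial.
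\end{proof}

We are now ready to complete the proof of Theorem~\ref{thm:main}. By Lemmas~\ref{lem:exist} and~\ref{lem:action}, the following statements are equivalent:
\begin{itemize}
\item $w$ is nontrivial in some finite quotient of $G$;
\item some finite Cayley graph is locally $H_3$;
\item some finite vertex-transitive graph is locally $H_3$;
\item some finite graph is locally $H_3$.
\end{itemize}
The graph $H_3$ is an admissible input for problem (a) by Lemma~\ref{lem:H}. If $w\ne1$ in $G$, then Lemma~\ref{lem:exist} with $Q=G$ shows that it also satisfies the promise.

Suppose that an algorithm decides one of the three versions of (a) on all inputs satisfying the promise. Given a square complex as in Theorem~\ref{thm:bw}, write down a presentation of its fundamental group $G$, and use the solution of the word problem to find the generators which are nontrivial in $G$. For each such generator $w$, construct $H_3$ and run the algorithm. The group $G$ has a nontrivial finite quotient if and only if at least one answer is positive. This contradicts Theorem~\ref{thm:bw}.

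For (b), the same lemmas show that a locally $H_4$ graph exists if and only if $w\ne1$ in $G$. Any word can be made a generator by adding one generator and one relator, so an algorithm for (b) would contradict Theorem~\ref{thm:nb}. Theorem~\ref{thm:main} is proved.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
A computable bound would allow one to decide problem (a) of Theorem~\ref{thm:main} by inspecting finitely many graphs. This proves (a).

For (b), let $J[K_2]$ denote the graph obtained from a graph $J$ by replacing each vertex with two adjacent vertices and each edge with a copy of $K_{2,2}$. Let $H'$ be the connected graph obtained from $H_3[K_2]$ by adding a vertex adjacent to all others. If $\G$ is locally $H_3$, then $\G[K_2]$ is locally $H'$.

Conversely, let $\G'$ be a finite locally $H'$ graph. As $H_3$ is disconnected, exactly one vertex of $H'$ is adjacent to all others. Since $\G'$ is regular, each of its vertices therefore shares its closed neighbourhood with exactly one other vertex. So $\G'\cong\G[K_2]$ for a finite graph $\G$, and every link $J$ of $\G$ satisfies $J[K_2]\cong H_3[K_2]$.

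A graph is determined by its quotient under equality of closed neighbourhoods together with the sizes of the classes. Passing from $J$ to $J[K_2]$ keeps this quotient and doubles the sizes, so $J\cong H_3$. Thus a finite locally $H'$ graph exists if and only if a finite locally $H_3$ graph does, and the latter has been shown to be undecidable.
\end{proof}

\section{Smaller valences}
\label{sec:small}

We close by showing that the valence $3$ in Theorem~\ref{thm:main}(a) cannot be lowered. For disjoint unions of paths, the criterion below is due to Brown and Connelly~\cite{bc73,bc75}. Lemma~\ref{lem:merge} makes it easy to allow cycles as well.

\begin{proposition} \label{prop:two}
Let $H$ be a finite graph of maximum valence at most $2$, whose components are $\lambda_i$ paths with $i$ edges $(i\ge0)$ and $\mu_i$ cycles of length $i$ $(i\ge3)$. A finite locally $H$ graph exists if and only if
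\begin{equation} \label{eq:two}
\lambda_2\le\lambda_1+\sum_{i\ge4}\bigl((i-3)\lambda_i+i\mu_i\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Let $\G$ be finite and locally $H$. We disregard the triangles of $\G$ which lie in a copy of $K_4$. Their corners are exactly the edges of the $3$-cycles in the links. Define the type of a corner to be the unordered pair of values of $\epsilon$ on its two edges. A triangle with a corner of type $(1,2)$ has exactly two such corners, and its third corner has type $(1,1)$ or $(2,2)$. Counting the corners of each type in $H$ gives
\[
\sum_{i\ge2}\lambda_i\le\lambda_1+\sum_{i\ge2}(i-2)\lambda_i+\sum_{i\ge4}i\mu_i ,
\]
which is \eqref{eq:two}.

For the converse, let $B$ be the path with two edges. For a component $C\not\cong B$ of $H$, let $c(C)$ be its contribution to the right-hand side of \eqref{eq:two}. By Theorem~\ref{thm:bc}, some finite graph has all links isomorphic to $C$. If $c(C)>0$, there is also a finite graph whose links are copies of $C$ and $B$ in the ratio $1:c(C)$:
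\begin{itemize}
\item if $C$ is a single edge, take $K_4$ with one edge removed;
\item if $C$ is a cycle of length at least $4$, take the wheel with rim $C$;
\item if $C$ is a path with $i\ge4$ edges, take a cycle with vertices $v_j$ $(j\in\Z_7)$, and for each $j$ add a path from $v_{j-1}$ to $v_{j+1}$ with $i-3$ new inner vertices, all joined to $v_j$.
\end{itemize}
Disjoint unions of these graphs realise every ratio $1:r$ with $r$ an integer and $0\le r\le c(C)$. By \eqref{eq:two}, such integers can be chosen for the components $C\not\cong B$ so that their sum is $\lambda_2$. Hence there is a finite simple graph whose links, taken together, form a disjoint union of copies of $H$. Regard it as a complex with all of its triangles as faces, and partition its vertices according to these copies. Lemma~\ref{lem:merge}, with the trivial group $Q$, gives a finite locally $H$ graph.
\end{proof}

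For $k=3$, the proof of Lemma~\ref{lem:principal} relies on counting and does not apply to infinite graphs. We do not know whether the valence $4$ in Theorem~\ref{thm:main}(b) can be replaced by $3$.

\end{document}
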